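\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal P}}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\UConf}{UConf}

\begin{document}

\title[On the higher Milnor monodromy]
{On the higher Milnor monodromy of the monomial reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the Milnor fiber of the reflection arrangement of a group $G(m,p,n)$. We determine the monodromy action on $H^j(F,\C)$ for all $m$ and all $j\le 2n/3-4$. In this range the eigenvalues have order $1$, $2$, $3$ or $5$, and their multiplicities are given by closed formulas.
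\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset GL_n(\C)$ be a finite complex reflection group, and let $f=0$ be a reduced equation, of degree $d$, for the union of its reflecting hyperplanes. Multiplication by $\exp(2\pi i/d)$ acts on the Milnor fiber $F:f=1$ and induces the monodromy operators
$$h^j:H^j(F,\C)\to H^j(F,\C).$$
Up to finitely many exceptions, the irreducible reflection groups come from the series $G(m,p,n)$. The corresponding arrangements are the monomial and the full monomial ones,
$$\A(m,m,n):\ \prod_{i<k}(y_i^m-y_k^m)=0,\qquad
\A(m,1,n):\ y_1\cdots y_n\prod_{i<k}(y_i^m-y_k^m)=0.$$
We denote their complements by $M(m,m,n)$ and $M(m,1,n)$, and we assume $n\ge3$.

The operator $h^1$ is known for every irreducible $G$, by the work of M\u acinic, Papadima and Popescu \cite{MPP}, Dimca \cite{Di}, and Dimca and Sticlaru \cite{DS}. For the infinite series the answer is as follows.

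\begin{thm}[\cite{MPP}, \cite{Di}]\label{thmold}
For the arrangements above, every eigenvalue of $h^1$ is a cubic root of unity. A primitive cubic root has multiplicity $2$ for $\A(m,m,3)$ with $3\mid m$. It has multiplicity $1$ for the other $\A(m,m,3)$, for $\A(m,m,4)$, and for $\A(m,1,3)$ with $m\equiv1$ mod $3$. It does not occur otherwise.
\end{thm}

Less is known for $j>1$. Settepanella \cite{Se} proved that $h^j$ is trivial for the Coxeter series $A$, $B$, $D$ when $n$ is large compared with $j$ (about $3j$ in type $A$). Miller and Tosteson \cite{MT} obtained an integral version in type $A$, and Denham \cite{De} computed the monodromy of braid arrangements of small rank. In this note we compute $h^j$, for all $m$, in a range which is asymptotically two thirds of all the degrees. It goes well past the degree where non-trivial eigenvalues first appear.

We start with a vanishing result. For a root of unity $\lambda$, let $H^j(F)_\lambda$ be the $\lambda$-eigenspace of $h^j$ and set
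$$\rho(n)=\#\{k:\ 1\le k\le n,\ \lambda^{k(k-1)/2}=1\},\qquad \ell(n)=n-\rho(n).$$

\begin{thm}\label{thmvan}
For both families, all $m$ and all $\lambda$, one has $H^j(F)_\lambda=0$ for $j<\ell(n)$. In particular, all the eigenvalues of $h^j$ are cubic roots of unity when $j<n-\lfloor n/4\rfloor-\lceil n/4\rceil$.
\end{thm}

The case $j=1$ is the first claim of Theorem \ref{thmold}. For the braid groups a bound of this form is due to Ma \cite{Ma}, and the extension to all $m$ is easy. Our main results describe the eigenspaces above this bound.

Assume that the order $e>1$ of $\lambda$ is a prime power. Set $N=e$ and $\omega=1$ if $e$ is odd, and $N=2e$ and $\omega=2$ if $e$ is even. Then $\lambda$ has exactly $\omega$ square roots of order $N$, and
\begin{equation}\label{rho}
\rho(n)=\lfloor n/N\rfloor+\lceil n/N\rceil .
\end{equation}
Put $\theta=1/3$ if $N=3$ and $\theta=4/(3N)$ if $N\ge4$, and put $\kappa=\max(4,N-1)$. The Poincar\'e polynomials of the projectivized complements of $\A(m,1,n)$ and $\A(m,m,n)$ are, see \cite{OT},
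$$P_n=\prod_{i=1}^{n-1}\bigl(1+(im+1)t\bigr),\qquad P'_n=\bigl(1+(n-1)(m-1)t\bigr)P_{n-1}.$$
In the next two statements all congruences are modulo $N$.

\begin{thm}\label{thmfull}
For $\A(m,1,n)$ and $j\le(1-\theta)n-\kappa$, the dimension of $H^j(F)_\lambda$ is the coefficient of $t^j$ in $\omega\,\nu\, t^{\ell(n)}P_n$, where
$$\nu=\#\{c:\ 1\le c\le N-1,\ \ m(1-c)\equiv2,\ \ n\equiv0\text{ or }c\}.$$
\end{thm}

\begin{thm}\label{thmmono}
For $\A(m,m,n)$ and $j\le(1-\theta)n-\kappa$, the dimension of $H^j(F)_\lambda$ is the coefficient of $t^j$ in
$$\omega\Bigl(t^{\ell(n)}(\nu_0P'_n+\nu_1P_n)+n\,\nu_2\,t^{\ell(n-1)+2}P_{n-1}\Bigr).$$
Here $\nu_0=1$ if $n\equiv0$ or $1$, $\nu_0=0$ otherwise, and
\begin{align*}
\nu_1&=\#\{c:\ 2\le c\le N-1,\ \ m(c-1)\equiv0,\ \ n\equiv0\text{ or }c\},\\
\nu_2&=\#\{c:\ 1\le c\le N-2,\ \ m(c+1)\equiv0,\ \ n-1\equiv0\text{ or }c\}.
\end{align*}
\end{thm}

\begin{thm}\label{thmmain}
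For the reflection arrangement of any group $G(m,p,n)$ and any $j\le 2n/3-4$, one has
$$\det(t\cdot Id-h^j)=(t-1)^{b_1}(t+1)^{b_2}(t^2+t+1)^{b_3}(t^4+t^3+t^2+t+1)^{b_5}.$$
Here $b_1$ is the coefficient of $t^j$ in $P_n$, resp. $P'_n$, and for $e=2,3,5$ the exponent $b_e$ is the dimension given by Theorem \ref{thmfull}, resp. Theorem \ref{thmmono}.
\end{thm}

\begin{ex}
For $e=3$ the polynomials in Theorems \ref{thmfull} and \ref{thmmono} are the following.
$$\begin{array}{l|ccc}
&n=3k&n=3k+1&n=3k+2\\ \hline
\A(m,1,n),\ 3\mid m-1&t^kP_n&0&t^{k+1}P_n\\
\A(m,1,n),\ 3\nmid m-1&0&0&0\\
\A(m,m,n),\ 3\nmid m&t^kP'_n&t^kP'_n&0\\
\A(m,m,n),\ 3\mid m&t^k(P'_n+P_n)&t^k(P'_n+nt^{2}P_{n-1})&t^{k+1}(P_n+ntP_{n-1})
\end{array}$$
For $n=3,4$ the coefficients of $t$ are the multiplicities in Theorem \ref{thmold}. So the sporadic cases there are the first terms of a pattern which is periodic in $n$.
\end{ex}

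We do not determine $h^j$ in all degrees, and we add nothing for the exceptional groups. The slope $2/3$ cannot be improved in the structural result behind our formulas, see Remark \ref{rksharp}.

\section{An outline of the method}

Let $L_{\lambda,\zeta}$ be the rank one local system on $M(m,1,n)$ with monodromy $\zeta$ about the coordinate hyperplanes and $\lambda$ about the others. When we pass between homology and cohomology, we give a local system and its dual the same name. This is harmless, since $\lambda$ and $\overline\lambda$ have the same multiplicity.

We show that, in a range, the twisted cohomology is a free module over the untwisted one.

\begin{thm}\label{thmfree}
Let $\lambda\ne 1$ have prime power order and let $\zeta\in\C^*$. Consider the pairs $(q,c)$ such that $q$ is a square root of $\lambda$ of order $N$, $1\le c<N$, $q^{m(1-c)}=\zeta$, and $n\equiv0$ or $c$ mod $N$. There are classes $\sigma_{q,c}$ of degree $\ell(n)$ such that the cup products with them give an isomorphism
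$$\bigoplus_{(q,c)}H^{j-\ell(n)}(M(m,1,n),\C)\to H^j(M(m,1,n),L_{\lambda,\zeta})$$
for every $j\le(1-\theta)n-\kappa$.
\end{thm}

In Section 3 we realize the dual of this map as a morphism of dg modules, functorial in a super vector space $V$. In Section 4 we show that its cone is torsion for certain periodicity operators. In Section 5 we bound this torsion by local cohomology, choosing $V$ as small as possible. The results of the Introduction are deduced in Section 6.

Several ingredients are borrowed. The link between braid homology and shuffle algebras comes from \cite{SV}, \cite{ETW}, \cite{KS}. The classes $\sigma_{q,c}$ are visible in the known rank one cohomology of Artin groups, see \cite{DPS}, \cite{Ho}. Bounding homology by means of cells follows \cite{GKR} and \cite{Ma}, and testing on super vector spaces is suggested by \cite{Sn}. Lemma \ref{lemnich} uses the induction of Arbarello and Cornalba \cite{AC} and a symmetry argument in the style of \cite{CLP}.

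\section{Reformulation in terms of cobar complexes}

\subsection*{The complexes $A$ and $W$}
We write $\Conf_n$ and $\UConf_n$ for ordered and unordered configuration spaces. Fix $q$ with $q^2=\lambda$. Let $V$ be a finite dimensional super vector space with a homogeneous basis, whose elements are called \emph{letters}. Each letter $v$ has a \emph{color} $\gamma(v)\in\C^*$.

Let each standard half twist act on $V^{\otimes n}$ as $-q$ times the signed flip. Let the loop of the last point about $0$ multiply a word by the color of its last letter. This defines local systems on $\UConf_n(\C)$ and $\UConf_n(\C^*)$, the classifying spaces of the Artin groups of types $A_{n-1}$ and $B_n$. Let $A=\bigoplus A_n$ and $W=\bigoplus W_n$ be the corresponding Salvetti chain complexes \cite{Sa}.

We call $n$ the \emph{weight}. An element of weight $n$ and homological degree $j$ has \emph{codegree} $\delta=n-j$, and $H^\delta(Y)_n$ denotes the homology of a complex $Y$ in this bidegree. We write $\delta(Y)\le\alpha n+b$ if $H^\delta(Y)_n=0$ whenever $\delta>\alpha n+b$, and similarly for strict inequalities.

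Give the tensor algebra $T=T(V)$ the coproduct
$$v_1\cdots v_l\mapsto\sum_I\pm q^{{\rm inv}(I)}v_I\otimes v_{I^c},$$
where ${\rm inv}(I)$ is the number of transpositions needed to move the subword $v_I$ to the front, and $\pm$ is the Koszul sign. It is a braided Hopf algebra. The Salvetti boundary formula says that $A$ is the cobar algebra $\Omega T$, with the usual signs, the codegree being the number of tensor factors. It also says that $W$ is the cobar complex $\Omega(T;T_\gamma)$ of a comodule $T_\gamma$ with underlying space $T$. The component of the coaction which splits off one letter is
\begin{equation}\label{coact}
v_1\cdots v_l\mapsto\sum_{i=1}^l\pm q^{i-1}\bigl(1-\gamma(v_i)q^{2(l-i)}\bigr)\,v_i\otimes v_1\cdots\widehat{v_i}\cdots v_l .
\end{equation}
The two terms correspond to moving $v_i$ to the front directly, or after a turn about $0$.

All tensor products over dg algebras are derived. Let $R$ be a dg algebra graded by non-negative weights, with $R_0=\C$. Replacing a module by its minimal semi-free model, we see that $Y'\otimes_RY$ has ascending filtrations, finite in each weight, with associated graded complexes
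\begin{equation}\label{cells}
Y'\otimes H(\C\otimes_RY),\qquad\text{resp.}\qquad H(Y'\otimes_R\C)\otimes Y.
\end{equation}
Note that $\C\otimes_A\C=T$ and $\C\otimes_AW=T_\gamma$ lie in codegree $0$.

\begin{prop}[compare \cite{Ma}]\label{propvan}
For any $\lambda$, the complex $A_n$ is acyclic unless $\lambda^{n(n-1)/2}=1$. Moreover $\delta(A)\le\rho(n)$ and $\delta(W)\le\rho(n)$.
\end{prop}

\proof
The full twist is central and acts by the scalar $\lambda^{n(n-1)/2}$, which gives the first claim. Suppose that this scalar is $1$ and that $n>0$. The complex $\Omega(T;T)_n$ is acyclic and contains $A_n$. The quotient is filtered by the $A_k\otimes T_{n-k}$ with $k<n$. By induction, $H^\delta(A)_n=0$ for $\delta>\rho(n-1)+1=\rho(n)$. The claim for $W$ follows from \eqref{cells}.
\endproof

\subsection*{The case of one letter}
Until the end of Section 5, $\lambda\neq1$ has prime power order and $q$ has order $N$. We extend $\rho$ to $\Z$ by \eqref{rho} and put $\epsilon=1-2/N$, so that $\rho(w)\le2w/N+\epsilon$.

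Let $V=\C x$ be even, and let $u=\C[x]/(x^N)$ be the Hopf quotient of $T(x)$. As a coalgebra, $T(x)=u\otimes\C[x^N]$. The grading of a $u$-comodule will be called its \emph{level}. A graded $u$-comodule is the same as a graded space with an operator $D$ which lowers the level by one and satisfies $D^N=0$. It is a sum of Jordan blocks, or \emph{strings} $[w_0,w_1]$, named by their extreme levels. A string of length $N$ is called \emph{full}.

If $J=[w_0,w_1]$ is full, then $H(\Omega(u;J))$ is one dimensional, of level $w_0$ and codegree $0$. Otherwise the periodic resolution shows that it has a basis whose levels and codegrees are
\begin{equation}\label{per}
(w,\delta)=(w_0+kN,\,2k)\quad\text{and}\quad(w_1+1+kN,\,2k+1),\qquad k\ge0.
\end{equation}
Fix a cycle $\xi\in\Omega u$ representing the class $(N,2)$. Multiplication by $\xi$ increases $k$ by one. For all $k\in\Z$ the pairs \eqref{per} satisfy
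\begin{equation}\label{center}
\delta\le(2w-w_0-w_1)/N+\epsilon .
\end{equation}

Give $x$ the color $\mu=q^{1-c}$, with $1\le c\le N$. By \eqref{coact}, in $T_\mu(x)$ we have
$$Dx^l=(1+q+\dots+q^{l-1})(1-q^{l-c})x^{l-1}.$$
So the strings of $T_\mu(x)$ begin at the levels congruent to $0$ or $c$. The first one is $J_c=[0,c-1]$. Projection gives retractions
\begin{equation}\label{retr}
A(x)\to\Omega u,\qquad W(x)\to\Omega(u;J_c),
\end{equation}
compatible with the products. For $c<N$, the homology of $\Omega(u;J_c)$ in weight $n$ is one dimensional of codegree $\rho(n)$ if $n\equiv0$ or $c$, and zero otherwise. In the first case the second retraction defines a non-zero twisted cohomology class $\sigma_{q,c}$ of degree $\ell(n)$ on $\UConf_n(\C^*)$. Similarly, the first retraction defines a class $\sigma_q$ on $\UConf_n(\C)$ for $n\equiv0,1$.

\subsection*{The comparison map}
Let $A^0$ and $W^0(\gamma)$ be the complexes $A$ and $W$ for the parameter $-1$ in place of $q$. For this parameter, $T$ is the enveloping algebra of the free Lie superalgebra $\mathfrak f$ on the suspension of $V$. The Poincar\'e--Birkhoff--Witt isomorphism of coalgebras $T\cong\Sym\mathfrak f$ gives a quasi-isomorphism of dg algebras
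$$A^0\to S\otimes Q,\qquad S=\Sym V.$$
The target has zero differential, and $Q$ is free graded commutative on generators of weights $s\ge2$ and homological degrees $s-1$. In particular, an element of $Q$ of weight $s$ has homological degree at least $s/2$.

Write $Y\boxtimes Y'=\bigoplus_nY_n\otimes Y'_n$. Let $\RR_n$ and $\RR'_n$ be the Salvetti free resolutions of $\C$ over the two Artin groups. Under juxtaposition, $\RR=\bigoplus\RR_n$ is the free algebra on the top cells, and $\RR'=\bigoplus\RR'_n$ is the free $\RR$-module on the top cells. The complexes $\RR_n\otimes\RR_n$ and $\RR'_n\otimes\RR'_n$ are again resolutions. Hence, by induction on $n$, we can choose equivariant diagonals $\RR\to\RR\boxtimes\RR$ and $\RR'\to\RR'\boxtimes\RR'$ compatible with the products. They are counital, because the boundary is injective on the top cells.

Fix a set $\Gamma\subset\C^*$ containing all the colors. The diagonals and the retractions \eqref{retr} give an algebra map and a module map
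\begin{align*}
A&\to\bar A^+:=(S\otimes Q)\boxtimes\Omega u,\\
W&\to\bar W^+:=\bigoplus_{1\le c<N,\ q^{1-c}\in\Gamma}\bigl((S\otimes Q)\otimes_{A^0}W^0(q^{c-1}\gamma)\bigr)\boxtimes\Omega(u;J_c).
\end{align*}
On homology these are the cap products with $\sigma_q$ and with the $\sigma_{q,c}$. The codegree in such a product is the codegree of the second factor minus the homological degree of the first. The induced map from $A$ to $\bar S^+:=S\boxtimes\Omega u$ sends a generator $v_1\cdots v_l\in T$ to $(v_1\cdots v_l)\otimes x^l$.

All these objects are polynomial functors of $V$, for color preserving maps. Twisting the underlying representations of the symmetric groups by the sign exchanges $q$ with $-q$, and even letters with odd ones. If $N$ is even, then $-q$ also has order $N$, and this twist gives second versions $\bar A^-$, $\bar W^-$, $\bar S^-$, which receive maps from the same $A$ and $W$. If $N$ is odd, we define them to be $0$. Put $\bar A=\bar A^+\oplus\bar A^-$, and define $\bar W$ and $\bar S$ likewise. By this symmetry, it is enough to prove our estimates for the sign $+$.

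\begin{thm}\label{thmcomp}
The map $W_n\to\bar W_n$ induces an isomorphism in all homological degrees $j\le(1-\theta)n-\kappa$.
\end{thm}

The proof occupies the next two sections.

\section{On the configurations with one dominant letter}

Let $x$ be an even letter. A complex $Y$, graded by the degrees in the letters, is \emph{$x$-negligible} if the following holds for every constant $b$. For $n$ large, $H^\delta(Y)_n$ has no non-zero element with $\delta\ge2n/N-b$ and with degree at least $n-b$ in $x$.

\begin{prop}\label{propneg}
The cone $Z$ of $A\to\bar A$ is $x$-negligible. If the color $\mu$ of $x$ satisfies $\mu^N=1$, then the cone of $W\to\bar W$ is $x$-negligible too.
\end{prop}

\proof
We treat $W$, and write $\mu=q^{1-c}$ with $1\le c\le N$. The proof for $A$ is the same, with $c=1$ and without the puncture $0$.

\emph{Step 1. The other summands.} We show that all the summands of $\bar W$, except the summand of index $c$ in $\bar W^+$, are negligible. It is enough to see that the homology of their first factor has bounded degree in $x$ in each homological degree. For $\bar W^-$ this is clear, since there $S$ is replaced by an algebra in which $x^2=0$.

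For an index $c'\ne c$ in $\bar W^+$, filter by the degree in $Q$. This reduces us to the complex $S\otimes T$ which moves one letter from the word to $S$. Prefixing $x$ to the word is a null homotopy for multiplication by $(1-\mu q^{c'-1})x$, and $\mu q^{c'-1}\ne1$. A cycle of word length $l$ and of degree greater than $l$ in $x$ is $x$ times a cycle, hence a boundary.

\emph{Step 2. Reduction to a fiber.} By polarization we may assume that $x$ occurs $n-r$ times and that $r$ other letters occur once each, with $r$ fixed. This part of $W$ computes the twisted homology of $\Conf_n(\C^*)/\mathfrak S_{n-r}$. That space is fibered over $\Conf_r(\C^*)$, with fiber $X=\UConf_{n-r}(\Sigma)$, where $\Sigma$ is $\C^*$ minus $r$ points. On $X$ the local system $L$ is the restriction of the one on $\UConf_n(\C^*)$ defined by the single letter $x$.

By the Leray spectral sequence, it is enough to prove the following in degrees $j\le\ell(n)+b$, for fixed $b$ and large $n$. If $\sigma=\sigma_{q,c}$ is defined in weight $n$, then
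\begin{equation}\label{fiber}
\sigma\cup{}:H^{j-\ell(n)}(X,\C)\to H^j(X,L)
\end{equation}
is bijective. Otherwise $H^j(X,L)=0$.

\emph{Step 3. An upper bound.} Cut $\Sigma$ along one ray from each puncture, and use the Fox--Neuwirth cells in the remaining disc. The resulting complex for $H_*(X,L)$ is the part of weight $n-r$ of $\Omega(T(x);K)$, where
$$K=T_\lambda(x)^{\otimes r}\otimes T_\mu(x)$$
is the tensor product of comodules over the braided Hopf algebra $T(x)$, see \cite{SV}, \cite{BFS}.

If $c=N$, then $K$ is a sum of full strings. Let $c<N$. For a non-full string $J$, let $J[1]$ be the cokernel of its embedding in a full string. Then $T_\mu(x)=\bigoplus_{i\ge0}J_c[i]$. Since $\lambda=q^{1-(N-1)}$, we also have $T_\lambda(x)=\bigoplus_{i\ge1}J[i]$, where $J=[-1,-1]$ is one dimensional.

The tensor product is exact, and its product with a full string is a sum of full strings. So, up to full strings, $K$ is a sum of copies of the $J_c[r+i]$, $i\ge0$, with levels lowered by $r$. The number of copies is the coefficient of $t^i$ in $(1-t)^{-r-1}$. By \eqref{per}, such a copy contributes in level $n-r$ and positive codegree only if $n\equiv0$ or $c$. It then gives one class, of codegree $\rho(n)-r-i$, that is, of homological degree $\ell(n)+i$.

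Finally, $T(x)=u\otimes\C[x^N]$ gives
$$\dim H^\delta(\Omega(T(x);K))_w\le\dim H^\delta(\Omega(u;K))_w+\dim H^{\delta-1}(\Omega(u;K))_{w-N}.$$
Thus, in degrees $j\le n-r-2$, the groups $H^j(X,L)$ vanish if $\sigma$ is not defined. If it is defined, their dimensions are at most the coefficients of
\begin{equation}\label{upper}
t^{\ell(n)}(1+t)(1-t)^{-r-1}.
\end{equation}

\emph{Step 4. Injectivity.} By McDuff's theorem \cite{McD}, in a fixed degree and for $n$ large, $X$ has the homology of a component of $\Omega^2S^2\times(\Omega S^2)^{r+1}$. Its Poincar\'e series is $(1+t)(1-t)^{-r-1}$. It remains to show that \eqref{fiber} is injective.

Write $n=kN+c'$ with $c'\in\{0,c\}$, and put
$$X'=\UConf_N(\C)^{k-r}\times\UConf_{N-1}(\C^*)^r\times\UConf_{c'}(\C^*).$$
Define $\phi:\Conf_{k-r}(\Sigma)\times X'\to X$ by inserting these configurations in small discs about the $k-r$ moving points, the $r$ punctures and the origin. The system $\phi^*L$ is trivial along the first factor, since $\lambda^N=\mu^N=1$. By Proposition \ref{propvan}, $X'$ has no twisted cohomology below the degree $k(N-2)+\ell(c')=\ell(n)$. Hence $\phi^*\sigma=1\otimes\sigma'$.

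Now $\UConf_{N-1}(\C^*)$ is homotopy equivalent to a finite cover of $\UConf_N(\C)$, so the homology class $\xi$ lifts to it. Therefore $\xi^k\eta$ comes from $X'$, where $\eta$ generates the homology of $\Omega(u;J_c)$ in weight $c'$. By \eqref{per}, $\sigma$ does not vanish on $\xi^k\eta$, and so $\sigma'\ne0$.

Let $\phi_0$ be the restriction of $\phi$ to $\Conf_{k-r}(\Sigma)\times\{{\rm pt}\}$. For $\alpha\in H^i(X,\C)$, the class $\phi^*(\sigma\alpha)$ has the K\"unneth component $\pm\phi_0^*\alpha\otimes\sigma'$. The map $\phi_0$ is composed of a finite covering, the map replacing each point by a row of $N$ points, and stabilization maps. Maps of the last two kinds are rational homology isomorphisms in a range tending to infinity with $n$, by \cite[Theorem B]{CP} and \cite{McD}. So $\phi_0^*$ is injective in degree $i$ for large $n$.
\endproof

\section{How to obtain a linear range}

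\subsection*{The general tools}
Let $V'\subset V$ be spanned by $r_0$ even letters $x_i$ and $r_1$ odd letters. The elements $\tau_i=x_i^N\otimes\xi$ of $\bar A^+$ are commuting cycles. Call a $\C[\tau_1,\dots,\tau_{r_0}]$-module \emph{standard} if it has the form
$$\bigoplus_{a\ge0}\Sym^aV'\otimes\Pi_a .$$
Here the spaces $\Pi_a$ are given for all $a\in\Z$ and are graded by weight and codegree. The element $\xi$ acts by bijections $\Pi_a\to\Pi_{a+N}$ which preserve the weight and raise the codegree by $2$.

\begin{lem}\label{lemloc}
Let $Y$ be a complex of $\C[\tau_1,\dots,\tau_{r_0}]$-modules with an exhaustive, well ordered, ascending filtration whose quotients have standard homology. Assume that each $\tau_i$ acts locally nilpotently on $H(Y)$. If $H^\delta(Y)_n\ne0$, then for one of the quotients and some $a\le r_1-r_0$, the space $\Pi_a$ is non-zero in weight $n-a$ and codegree $\delta-r_0$.
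\end{lem}

\proof
Tensor $Y$ with the extended \v Cech complex of the $\tau_i$. This does not change $H(Y)$, and it commutes with extensions and increasing unions. The local cohomology of a standard module is concentrated in degree $r_0$. It is obtained by replacing the monomials of $\Sym V'$ with those in which every $x_i$ has a negative exponent. These have degree $a\le r_1-r_0$.
\endproof

For a partition $\pi$, the Schur functor of $\pi$ is non-zero on a space of dimension $(r_0|r_1)=(i\,|\,\pi_{i+1})$, for every $i\ge0$, see \cite{BR}. Let $0<\beta<1$ and let $b\geq 1$ be an integer. Averaging over $i=0,\dots,b-1$, we see that one of these choices satisfies
\begin{equation}\label{avg}
r_0+\beta(r_1-r_0)\le\frac{\beta|\pi|}{b}+\frac{(1-\beta)(b-1)}2 .
\end{equation}

For $s\ge0$ consider the $\bar S^+$-bimodule $\bar S(s)=\bigoplus_a\Sym^aV\otimes(\Omega u)_{a+s}$. Its summand of index $a$ is given the weight $a$ and the codegree of $\Omega u$. Thus $\bar S(0)=\bar S^+$.

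\begin{lem}\label{lemS}
{\rm (i)} One has $\delta(\bar S(s)\otimes_A\C)\le\frac n{2N}+\frac{2s}N+\frac52\epsilon$, and the same holds for $\C\otimes_A\bar S(s)$.

{\rm (ii)} Suppose that $H^\delta(\bar S^+\otimes_A\C)_n\ne0$. If $\delta\ge4$, or if $N=3$ and $\delta\ge2$, then $\delta+1\le\theta n$.
\end{lem}

\proof
Reversing the words exchanges left and right, so we consider only $Y=\bar S(s)\otimes_A\C$. It is the part of level $s$ of $\Omega(u;S\otimes T)$, where $\Sym^aV\otimes T$ has level $-a$ and
$$D(g\otimes v_1\cdots v_l)=\sum_i\pm q^{i-1}gv_i\otimes v_1\cdots\widehat{v_i}\cdots v_l.$$
Let $x$ be an even letter and let $D'$ prefix $x$ to the word. Then $DD'-qD'D=x$. So, on $\ker D$, the operator $D^{N-1}D'^{\,N-1}$ is a non-zero multiple of $x^{N-1}$. Hence all strings become full after inverting $x$. It follows that $x^N\otimes\xi$ is locally nilpotent on $H(Y)$.

Filter $Y$ by the word length and apply Lemma \ref{lemloc} with $V'=V$. The quotients are the $\bar S(s)\otimes T_l$, and $\Pi_a$ lies in codegree $\rho(a+s)$. So, if the Schur functor of a partition $\pi$ of $n$ occurs in $H^\delta(Y)$, then
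\begin{equation}\label{hook}
\delta\le i+\rho(s+\pi_{i+1}-i)\qquad\text{for all }i\ge0.
\end{equation}
Claim (i) follows from \eqref{avg} with $\beta=2/N$ and $b=4$.

For $s=0$, \eqref{hook} gives $\pi_{i+1}\ge i+N\lfloor(\delta-i)/2\rfloor$, with strict inequality if $\delta-i$ is odd. Summing over $i\le\delta$ we get
$$n\ge N\lfloor\delta^2/4\rfloor+\delta(\delta+1)/2.$$
This proves (ii), except for $N=3$ and $\delta=2$. In that case the same inequalities for $i\le4$ show that $\pi$ contains $(3,2,2,1,1)$, so $n\ge9$.
\endproof

\begin{lem}\label{lemdesc}
Let $R$ be as in \eqref{cells}, and let $I\to R$ be a map of right modules with cone $R'$. Assume that $I$ is acyclic in weight $0$ and that $\delta(I\otimes_R\C)\le\theta n$. Then, for a left module $Y$, the bound $\delta(R'\otimes_RY)<\theta n+b$ implies $\delta(Y)<\theta n+b$.
\end{lem}

\proof
Use induction on the weight and the triangle $I\otimes_RY\to Y\to R'\otimes_RY$. By \eqref{cells}, $H(I\otimes_RY)$ is a subquotient of $H(I\otimes_R\C)\otimes H(Y)$. In weight $n$ this involves only smaller weights of $Y$.
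\endproof

\subsection*{The case of the plane}
Let $\NN$ be the Nichols algebra of $V$, the smallest graded Hopf quotient of $T$ containing $V$, and put $E=\Omega\NN$. An element of least weight in the kernel of $T\to\NN$ is primitive, so it gives a class in $H^1(A)$. By Proposition \ref{propvan}, $T$ and $\NN$ therefore agree in weights less than $N$. In particular, $A\to\bar S$ factors through $E$. Let $I'$ be the homotopy fiber of $E\to\bar S$.

\begin{lem}\label{lemnich}
The complex $I'$ is acyclic in the weights $n\not\equiv0,1$ mod $N$. In the weights $0,1,N,N+1,2N,2N+1$ its homology has codegree at most $1,2,2,3,2,3$ respectively. It is acyclic in weights $0$ and $1$ if $N$ is odd, and in all weights $n<6$ if $N=3$.
\end{lem}

\proof
The weights $0$ and $1$ are clear, so let $n\ge2$. By Kapranov and Schechtman \cite{KS}, the Nichols algebra corresponds to the intermediate extension. Thus the multilinear part of $H^\delta(E)_n$ is dual to $IH^{n-\delta}(\C^n,L)$, where $L$ has monodromy $\lambda$ about the diagonals.

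This group vanishes unless $n\equiv0,1$, because $L$ must be trivial on the orbits of $\C^*$. If $n\equiv0,1$, it is the primitive part of $IH^{n-\delta}(\PP^{n-2},L)$, and $n-\delta\le n-2$. By the decomposition theorem it is an $\mathfrak S_n$-subquotient of $IH^{n-\delta}(\MM_{0,n+1},L)$.

Let $X_{k,s}$ be the moduli space of stable rational curves with $kN+1$ \emph{charged} and $s$ \emph{neutral} marked points. On its interior consider the local system whose monodromy about a boundary divisor with $a$ charged points on one side is $\lambda^{a(a-1)/2}$. For $n=kN+s$ with $s\in\{0,1\}$, this is the pair $(\MM_{0,n+1},L)$ above. The intermediate extension $\bar L$ is a local system away from the divisors with $a\not\equiv0,1$, extended by zero. Each of the other boundary divisors is a product $X_{k',s'}\times X_{k'',s''}$ with $k'+k''=k$, the node being charged on one side and neutral on the other. On such a divisor $\bar L$ restricts to the external product of the two sheaves $\bar L$.

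\emph{Claim: $H^j(X_{k,s},\bar L)=0$ unless $j-(N-2)k$ is even and non-negative.}

This is known for $k=0$, and we use induction on the number of points. If $s>0$, let $p$ be the map forgetting a neutral point. Then $\bar L=p^*\bar L$, $R^0p_*\C=\C$ and $R^1p_*\C=0$. The sheaf $R^2p_*\C$ is an extension of $\C$ by the constant sheaves on the boundary divisors. The Claim follows, and we also see that
$$U_k:=H^{(N-2)k}(X_{k,s},\bar L)$$
is independent of $s$. If $s=0$, the dimension $kN-2$ is an allowed degree. Below it, restriction to the disjoint union of the boundary divisors is injective, by hard Lefschetz, since an ample class is a combination of these divisors. Above it we use duality. This proves the Claim.

Next we study $U_2$. It injects into the sum of the groups $H^{2N-4}(\Delta_B,\bar L)$, where $\Delta_B\cong X_{1,0}\times X_{1,1}$ is the divisor of $X_{2,0}$ separating a set $B$ of $N$ points. Let $B,B'$ be disjoint, and let $v$ be the remaining point. In degree $2N-4$, the restrictions from $\Delta_B$ and from $\Delta_{B'}$ to their intersection are both bijective, with target $U_1\otimes U_1$. The graph on the sets $B$ whose edges are the disjoint pairs is connected. Hence $U_2$ injects into a single one of these spaces $U_1\otimes U_1$.

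The permutations of the $2N+1$ points act on $U_2$ up to scalars. Those of $B'\cup\{v\}$ preserve $\Delta_B$ and act through one factor $U_1$. Those of $B\cup\{v\}$ act through the other factor. So these two groups commute up to scalars. Thus a $3$-cycle, and hence the whole alternating group, acts by scalars. It follows that $H^{\rho(n)}(E)_n$ is a sum of copies of $\Sym^nV$ and $\bigwedge^nV$ for $n=2N$ and $n=2N+1$.

The multiplicities of these two functors are found by taking for $V$ one even letter, resp. one odd letter. Then $\NN$ is a truncated polynomial algebra whose dimension is the order of $q$, resp. of $-q$. By \eqref{per}, the map $H(E)_n\to H(\bar S)_n$ is onto for all $n\ge2$, and it is bijective in codegree $\rho(n)$ for $n=2N,2N+1$. By the Claim, $H(E)_n$ lies in the codegrees $\rho(n),\rho(n)-2,\dots$, which gives the stated bounds. If $N=3$ and $n=3,4$, only the codegree $\rho(n)$ is possible and $\dim U_1=1$, so the map is bijective.
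\endproof

\begin{prop}\label{propA}
The cone $Z$ of $A\to\bar A$ satisfies $\delta(Z)<\theta n+\kappa-1$.
\end{prop}

\proof
Filter $\bar A^+$ by the homological degree in $Q$. The quotients are sums of modules $\bar S(s)$, with the weight raised by $s$ and the codegree lowered by at least $s/2$. Since $\frac2N-\frac12\le\frac1{2N}$, Lemma \ref{lemS}(i) gives
\begin{equation}\label{Zcells}
\delta(\C\otimes_AZ)\le\tfrac n{2N}+\tfrac52\epsilon .
\end{equation}

The complex $\bar S^+\otimes_AZ$ is $x$-negligible for every even letter $x$. Indeed, its homology is a subquotient of $H(\bar S^+\otimes_A\C)\otimes H(Z)$. The quantity $2n/N-\delta$ tends to infinity with the weight on the first factor, and it is bounded below on the second. So only finitely many weights of the first factor matter, and Proposition \ref{propneg} applies.

Multiplication by $x^N\otimes\xi$ preserves $2n/N-\delta$ and the degrees in the other letters. Hence it is locally nilpotent on the homology of an $x$-negligible complex. Apply Lemma \ref{lemloc} to $\bar S^+\otimes_AZ$, with the first filtration in \eqref{cells}. By \eqref{Zcells}, any non-zero class satisfies
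$$\delta\le r_0+\tfrac{2a}N+\epsilon+\tfrac{n-a}{2N}+\tfrac52\epsilon\qquad\text{for some }a\le r_1-r_0.$$
Now use \eqref{avg} with $\beta=3/(2N)$ and $b=3$. We get, for both signs,
\begin{equation}\label{SZ}
\delta(\bar S\otimes_AZ)\le\tfrac nN+\tfrac92-\tfrac{17}{2N}<\theta n+\kappa-1.
\end{equation}

We now descend from $\bar S$ to $E$, and then from $E$ to $A$. The $\NN$-comodule $T$ is cofree, by the Milnor--Moore argument \cite{MM}, which applies to connected braided Hopf algebras. In particular $\bar S\otimes_E\C$ is a direct summand of $\bar S\otimes_A\C$. So, by Lemma \ref{lemS}(ii), a class in $H^\delta(I'\otimes_E\C)_n$ has $\delta\le\theta n$ if $\delta\ge5$, and also if $N=3$ and $\delta\ge3$.

If $N=3$, let $I=I'$. It is acyclic in weights less than $6$, and hence $\delta(I\otimes_E\C)\le\theta n$.

If $N\ge4$, let $I\subset I'$ be the part of weight greater than $2N+1$. By Lemma \ref{lemnich}, $I$ is acyclic in weights less than $3N$, and $\delta((I'/I)\otimes_E\C)\le3$. A class in $H^\delta(I\otimes_E\C)_n$ therefore either has $\delta\le4\le\theta n$, or it has $\delta\ge5$ and survives in $I'\otimes_E\C$. Again $\delta(I\otimes_E\C)\le\theta n$. Moreover, on $H(I'/I)$ the quantity $\delta-\theta n$ is at most $2-\theta$ for $N$ even, and at most $\frac53-\theta$ for $N$ odd. Adding $\frac52\epsilon$ gives $\frac{35}{12}$ for $N=4$, $\frac{29}{10}$ for $N=5$, and less than $\frac92$ for $N\ge7$. By \eqref{cells} and \eqref{Zcells},
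\begin{equation}\label{IZ}
\delta((I'/I)\otimes_AZ)<\theta n+\kappa-1.
\end{equation}

In both cases the cone of $I\to E$ is an extension of $\bar S$ by $I'/I$. So \eqref{SZ}, \eqref{IZ} and Lemma \ref{lemdesc} give $\delta(E\otimes_AZ)<\theta n+\kappa-1$.

Finally, by cofreeness, $E\otimes_A\C=\Omega(\NN;T)$ has homology only in codegree $0$, and only in the weights $0$ and $n\ge N$. Hence the fiber $I''$ of $A\to E$ satisfies $\delta(I''\otimes_A\C)\le n/N\le\theta n$. A second use of Lemma \ref{lemdesc} ends the proof.
\endproof

\subsection*{The case of the punctured plane}
We now prove Theorem \ref{thmcomp}. The new difficulty is that the number of colors is unbounded, so that $V$ cannot be taken small. Factor our map as
$$W\to\bar A\otimes_AW\to\bar W.$$
It is enough to show that both cones satisfy $\delta<\theta n+\kappa-1$. The first cone is $Z\otimes_AW$, and for it this follows from Proposition \ref{propA} and \eqref{cells}. Since $\theta<2/N$, this cone is also negligible.

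The second map is a direct sum over the two signs, and we consider the sign $+$. Let $V'$ be the span of the letters whose color is an $N$-th root of unity. Call the other letters \emph{free}. By polarization we may assume that there are $k$ free letters, all even, each occurring exactly once. Let $Z'$ be the corresponding part of the cone of $\bar A^+\otimes_AW\to\bar W^+$. By Proposition \ref{propneg}, it is $x$-negligible for each even letter $x\in V'$. So the $\tau_i$ are locally nilpotent on $H(Z')$.

The source and the target of the map are both built from $S$, $Q$, a word in $T$, and a cobar complex of $u$. Filter them first by the number of letters of $V'$ in the word, and then by the number of free letters in $Q$. In the quotients, the only letters moved by the differential are free ones, and they go from the word to $S$. Put $\alpha=\max(0,\frac2N-\frac12)\le\frac1N$. We show that, after a refinement, the quotients have standard homology, and that in weight $n-a$ the space $\Pi_a$ has codegree at most
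\begin{equation}\label{Pi}
\tfrac{2a}N+\alpha(n-a-k)+\tfrac kN+\epsilon .
\end{equation}

\emph{The source.} Fix a basis element of $Q$, of weight $s$, and let $k'\le k$ be the number of free letters not used in it. The corresponding quotient is
$$\bigoplus_{a\ge0}\Sym^aV'\otimes\Omega(u;K)_{a+s},$$
with the codegree lowered by at least $s/2$. Here $K$ is spanned by the elements $g\otimes w$, where $w$ is a word with a fixed number of letters of $V'$ and some of the $k'$ free letters, and $g$ is the product of the remaining ones. The level is $-\deg g$. The operator $D$ moves one free letter from $w$ to $g$, with the coefficient in \eqref{coact}.

We claim that $K$ has a finite filtration whose quotients are strings $[w_0,w_1]$ which are either full or satisfy $w_0+w_1\ge-k'$. This is clear for $k'=0$. Otherwise choose a free letter $z$, of color $\mu$, and let $K'$ be defined like $K$, without $z$. The elements in which $z$ lies in $g$ or begins the word span a subcomodule $\Phi(K')$. Filter the quotient by the position of $z$. On the graded pieces $D$ acts only on the part of the word which follows $z$. So these pieces are of the same kind as $K$, with fewer free letters, and the induction applies to them.

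For $y\in K'$ of word length $l$, let $y'$, resp. $zy$, be obtained by putting $z$ in $g$, resp. at the beginning of the word. Then
$$D(y')=(Dy)',\qquad D(zy)=(1-\mu q^{2l})y'+q\,zDy.$$
The length $l$ is determined by the level. So $\Phi$ is an exact functor, and it is enough to apply it to a string $J=[w_0,w_1]$. If $J$ is full, then $\Phi(J)$ is an extension of two full strings. If $J$ has length $c<N$ and top element $y$, then
$$D^c(zy)=(1+q+\dots+q^{c-1})(1-\mu q^{2l-c+1})(D^{c-1}y)'.$$
This is non-zero because $\mu^N\ne1$. So $\Phi(J)$ contains the string $[w_0-1,w_1]$. As $D$ is bijective between the two dimensional levels of $\Phi(J)$, the quotient is the string $[w_0,w_1-1]$, or zero if $c=1$. In both strings the sum of the extreme levels has dropped by one. This proves the claim.

Refine the filtration accordingly. All these strings lie in levels $\le0$. So the full ones contribute nothing in level $a+s\ge0$, and by \eqref{per} the others give standard modules. By \eqref{center}, $\Pi_a$ has codegree at most
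$$\frac{2(a+s)+k'}N+\epsilon-\frac s2.$$
Its weight $n-a$ is at least $s+k'$, and \eqref{Pi} follows.

\emph{The target.} In the summand of index $c$, the first factor contains the analogue of $K$ for the parameter $-1$. Now $D^2=0$, and each $\Phi(K')$ is acyclic because $\mu q^{c-1}\ne1$. By the same induction, its homology lies in level $0$, where $g=1$. So the quotients have standard homology, and each of the $n-a$ letters outside $\Sym^aV'$ lies in $Q$ or in the word. The first factor therefore has homological degree at least $(n-a)/2$. The codegree is at most $2n/N+\epsilon-(n-a)/2$, which again gives \eqref{Pi}.

By Lemma \ref{lemloc}, a non-zero class in $H^\delta(Z')_n$ satisfies
$$\delta\le r_0+\beta(r_1-r_0)+\alpha(n-k)+\tfrac kN+\epsilon,\qquad\beta=\tfrac2N-\alpha .$$
The space $V'$ has at most $N$ colors. The homology of $Z'$ is a sum of products of Schur functors, one for each color, of total degree $n-k$. Apply \eqref{avg} to each color. For $N\ge4$ take $b=2$, which gives
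$$\delta\le\tfrac nN+(\tfrac N2+1)\epsilon<\tfrac nN+\tfrac N2.$$
For $N=3$ we have $\alpha=1/6$ and $\beta=1/2$, and $b=3$ gives $\delta\le n/3+11/6$. In both cases $\delta<\theta n+\kappa-1$. This completes the proof of Theorem \ref{thmcomp}. \qed

\section{The monomial and the full monomial arrangements}

Let $M$ be the complement of one of our arrangements, and let $L_\lambda$ have monodromy $\lambda$ about all the hyperplanes. Since the monodromy has finite order, the Wang sequence gives
\begin{equation}\label{wang}
\sum_j\dim H^j(M,L_\lambda)\,t^j=(1+t)\sum_j\dim H^j(F)_\lambda\,t^j.
\end{equation}
Write $M^\circ_n=M(m,1,n)$. The map $(y_i)\mapsto(y_i^m)$ is a covering $M_n^\circ\to\Conf_n(\C^*)$. It splits $H_*(M_n^\circ,L_{\lambda,\zeta})$ into the homologies of the multilinear parts of $W_n$, one for each coloring of $n$ even letters by the set $\Gamma=\{\mu:\mu^m=\zeta\}$.

The space $M(m,m,n)$ is the union of $M_n^\circ$ and of the $n$ disjoint divisors $H_i:y_i=0$, each isomorphic to $M^\circ_{n-1}$. So the Gysin sequence computes $H^*(M(m,m,n),L_\lambda)$ from the kernels and cokernels of the residue maps
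\begin{equation}\label{res}
H^j(M_n^\circ,L_{\lambda,1})\to\bigoplus_{i=1}^nH^{j-1}(H_i,L_{\lambda,\lambda^m}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmvan}]
By Proposition \ref{propvan}, $H^j(M_n^\circ,L_{\lambda,\zeta})=0$ for $j<\ell(n)$. Since $\ell(n-1)+2>\ell(n)$, the same holds for $M(m,m,n)$, and we conclude by \eqref{wang}. If $\lambda^3\ne1$, then some power of $\lambda$ has prime power order with $N\ge4$. Hence $\rho(n)\le\lfloor n/4\rfloor+\lceil n/4\rceil$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmfree} and \ref{thmfull}]
Sum the multilinear parts of Theorem \ref{thmcomp} over all colorings $\gamma$ by $\Gamma$, and dualize. For $q^{1-c}\in\Gamma$, the colorings $q^{c-1}\gamma$ run through all colorings by $m$-th roots of unity. So the first factors add up to $H^*(M_n^\circ,\C)$, and we get Theorem \ref{thmfree}. For $\zeta=\lambda$ there are $\omega\nu$ pairs $(q,c)$. Theorem \ref{thmfull} now follows from \eqref{wang}.
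\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmono}]
If $n<2N$, the range lies below $\ell(n)$ and Theorem \ref{thmvan} applies. Let $n\ge2N$. In our range, Theorem \ref{thmfree} describes both sides of \eqref{res}. The source has $\omega\nu_0$ generators with $c=1$ and $\omega\nu_1$ others. Each summand of the target has $\omega\nu_0$ generators with $c=N-1$ and $\omega\nu_2$ others.

Let $c\ne1$. In $\Conf_n(\C^*)$, the local system of $\sigma_{q,c}$ has monodromy $q^{1-c}\ne1$ about each coordinate hyperplane. So it has no cohomology on a punctured tubular neighborhood of that hyperplane. Therefore \eqref{res} vanishes on all the multiples of $\sigma_{q,c}$.

Now let $n\equiv0,1$, so that $\ell(n-1)=\ell(n)$. The class $\sigma_q$ has a non-zero restriction to $\UConf_n(\C^*)$, since $\C^*$ contains a disc. It also has a non-zero restriction to the space $\UConf_{n-1}(\C^*)$ of configurations containing $0$, which is homotopy equivalent to a finite cover of $\UConf_n(\C)$. By \eqref{upper} with $r=0$, these restrictions are multiples of $\sigma_{q,1}$ and $\sigma_{q,N-1}$. The class $\sigma_q$ pulls back to $M(m,m,n)$. So, between these two summands, \eqref{res} is the residue map with constant coefficients, multiplied by $\sigma_q$.

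These summands thus contribute $\omega\nu_0$ copies of $H^{j-\ell(n)}(M(m,m,n),\C)$. The other summands of the source contribute $\omega\nu_1$ copies of $H^{j-\ell(n)}(M_n^\circ,\C)$. The other summands of the target contribute $n\omega\nu_2$ copies of $H^{j-2-\ell(n-1)}(M^\circ_{n-1},\C)$. It remains to divide by $1+t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The eigenspace for $\lambda=1$ is the cohomology of the projectivized complement. For $e=2,3,5$ we have $\theta\le1/3$ and $\kappa=4$, so Theorems \ref{thmfull} and \ref{thmmono} apply.

For any other order $e$ we claim that $\rho(n)\le n/3+1$. Theorem \ref{thmvan} then shows that $\lambda$ does not occur. If $e$ does not divide $30$, it has a prime power divisor with $N\ge7$, and $\rho(n)\le2n/7+1$. Otherwise $e$ is a multiple of $6$, $10$ or $15$. The integers $k$ counted by $\rho$ are then congruent to $0,1,4,9$ mod $12$, to $0,1,5,16$ mod $20$, or to $0,1,6,10$ mod $15$ respectively, and the claim follows.
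\end{proof}

\begin{rk}\label{rksharp}
(i) The classes $\sigma_q$ and $\sigma_{q,c}$ are non-zero whenever they are defined. So, for $\lambda$ of prime power order, the bound in Theorem \ref{thmvan} is attained as soon as $\nu\ne0$, resp. $\nu_0+\nu_1\ne0$, even when $n$ is small.

(ii) Let $N$ be odd, let $2N$ divide $n$, and let $V$ be one odd letter of color $1$. Then $W$ is the complex of one even letter for the parameter $-q$, which has order $2N$. By the retraction \eqref{retr} for this parameter, it has a class of codegree $n/N$. On the other hand $S\otimes Q$ is an exterior algebra on one generator, so $\delta(\bar W)\le\rho(n)-n+1$. Hence Theorem \ref{thmfree}, with $\zeta=1$, fails in degree $(1-1/N)n$. For the cubic roots of unity its range is therefore optimal up to the additive constant. For $N\ge4$ we do not know whether $\theta$ can be lowered to $1/N$.
\end{rk}

\end{document}
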